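\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\mH}{\mathcal H}
\newcommand{\mS}{\mathcal S}
\newcommand{\uD}{\overline{D}}
\newcommand{\lD}{\underline{D}}

\title[A short proof of the prediction error estimate]{A short proof of the prediction error estimate for time-delayed measurements with self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

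\begin{document}

\begin{abstract}
Bara\'nski, Gutman and \'Spiewak proved that for a Lipschitz map $T$ of a compact set $X\subset\R^N$ with a Borel probability measure, prediction from $k$ time-delayed measurements of a prevalent observable at resolution $\eps$ is poor only on a set of measure $O(\eps^{k-D-\theta})$. Here $D<k$ is the upper box-counting dimension of $X$ and $\theta>0$ is arbitrary. Their proof rests on a case analysis of pairs of periodic, pre-periodic and aperiodic orbits. We replace this analysis by one observation: if an observable $g$ fails to predict at a pair of points, then its shifts $g\circ T,\ldots,g\circ T^k$ produce an invertible triangular matrix at that pair. This leads to a short, self-contained proof of their theorem, and of their general form of the Schroer--Sauer--Ott--Yorke predictability conjecture. For H\"older observables the proof gives a better exponent.
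\end{abstract}

\maketitle

\section{Introduction}

\subsection{Time-delayed measurements and prediction errors}

Let $X\subset\R^N$ be a compact set and $T\colon X\to X$ a continuous map. An observer who sees the system only through an \emph{observable} $g\colon X\to\R$, and who makes $k$ consecutive measurements, knows the value of the \emph{$k$-delay coordinate map}
\[
\phi_g\colon X\to\R^k,\qquad \phi_g(x)=(g(x),g(Tx),\ldots,g(T^{k-1}x)).
\]
The embedding theorems of Takens \cite{T81} and of Sauer, Yorke and Casdagli \cite{SYC91} make $\phi_g$ injective for a typical $g$. They require $k$ to exceed twice the dimension of $X$, and they put restrictions on $T$ and its periodic points. For prediction less is needed: $\phi_g(x)$ should determine $\phi_g(Tx)$, at least for most $x$. Schroer, Sauer, Ott and Yorke \cite{SSOY98} quantified this as follows.

\begin{defn}
Let $\mu$ be a Borel probability measure on $X$ and let $g$ be continuous. For $u\in\R^k$ and $\eps>0$ such that $A=\phi_g^{-1}(B(u,\eps))$ has positive measure, set
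\[
\chi_{g,\eps}(u)=\frac1{\mu(A)}\int_A\phi_g\circ T\,d\mu,\qquad
\sigma_{g,\eps}(u)=\bigg(\frac1{\mu(A)}\int_A\|\phi_g\circ T-\chi_{g,\eps}(u)\|^2\,d\mu\bigg)^{\frac12}.
\]
The number $\sigma_{g,\eps}(u)$ is the \emph{prediction error} at $u$. The observable $g$ is \emph{almost surely $k$-predictable} if $\lim_{\eps\to0}\sigma_{g,\eps}(u)=0$ for $(\phi_g)_*\mu$-almost every $u$. For $\delta>0$ we write
\[
P_g(\eps,\delta)=\{x\in X:\sigma_{g,\eps}(\phi_g(x))\text{ is defined and larger than }\delta\}.
\]
\end{defn}

Two conjectures were made in \cite{SSOY98}, for generic observables and a natural measure of information dimension $D$ on an attractor of a diffeomorphism. The first says that $k>D$ suffices for almost sure predictability. The second says, among other things, that $\mu(P_g(\eps,\delta))$ is of order $\eps^{k-D}$ if $D<k<2D$ and $\phi_g$ is not injective.

\subsection{The prediction theorems}

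After treating the first conjecture for injective maps in \cite{BGS22}, Bara\'nski, Gutman and \'Spiewak proved two theorems in \cite{BGS24} which need neither injectivity nor any condition on periodic points. The first one below is the main result of that paper.

\begin{thm}[{\bf Prediction error estimate}, {\cite[Theorem~1.7]{BGS24}}]\label{thm:error}
Let $T$ be a Lipschitz self-map of a compact set $X\subset\R^N$ carrying a Borel probability measure $\mu$. Denote by $\uD$ and $\lD$ the upper and lower box-counting dimensions of $X$. A prevalent Lipschitz observable $g\colon X\to\R$ has the following property. For all $k\in\N$ and $\delta,\theta>0$ there are $C,\eps_0>0$ such that, whenever $0<\eps<\eps_0$,
\begin{enumerate}[$($i$)$]
\item if $k>\uD$, then $\mu(P_g(\eps,\delta))\le C\eps^{k-\uD-\theta}$;
\item if $k>2\lD$ or $\phi_g$ is injective, then $P_g(\eps,\delta)=\emptyset$.
\end{enumerate}
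\end{thm}

\begin{thm}[{\bf General SSOY predictability conjecture}, {\cite[Theorem~1.5]{BGS24}}]\label{thm:as}
For $X,T,\mu$ as above, a prevalent Lipschitz observable is almost surely $k$-predictable for every $k>\dim_H\mu$.
\end{thm}

The purpose of this note is to give a short proof of both theorems. We also obtain their extended versions from \cite[Section~7]{BGS24}, which concern $\beta$-H\"older observables and arbitrary $2k$-interpolating families of perturbations. In that setting the exponent $\beta k-\uD-\theta$ of \cite{BGS24} improves to $k-\uD/\beta-\theta$.

Related lower bounds were found in \cite{BGSfew}. For diffeomorphisms, pointwise error bounds are given in \cite{S25}, and the false nearest neighbours algorithm is analysed in \cite{S26}. We know of no proof of Theorem~\ref{thm:error} other than the original one.

\subsection{The method and its relation to earlier work}

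The difficulty is that the vector $\phi_g(x)-\phi_g(y)$ cannot always be moved in all $k$ directions by perturbing $g$, because the orbits of $x$ and $y$ may meet themselves or each other. One has to show that this never happens at a pair where prediction fails. In \cite[Section~3]{BGS24} the coincidences between the orbits are encoded in a matrix and a graph. Four cases are distinguished according to the lengths of cycles and pre-periodic parts, one of them requiring an auxiliary dynamical system, and a further reduction handles two pre-periodic points.

We do not examine the orbits at all. If prediction by $g$ fails at $(x,y)$, then the functions $g\circ T,\ldots,g\circ T^k$ already supply $k$ independent directions (Proposition~\ref{prop:key}). This is the new step. After it, one local volume bound serves for all the assertions, and one application of Fubini's theorem takes the place of the summation over dyadic scales in \cite{BGS24}.

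The other ingredients are known. Interpolation followed by a volume and covering bound is the scheme of \cite{SYC91}, and freezing one point of the pair comes from \cite{BGS20}. The statement of Proposition~\ref{prop:key} is essentially \cite[Corollary~3.2]{BGS24}. The compactness step and the implication \eqref{eq:sigma} in Section~\ref{sec:error}, as well as the argument of Section~\ref{sec:as}, also follow \cite{BGS24}. Integrating a negative power of a distance over the parameters is Kaufman's device \cite{K68}. Triangular Hankel matrices like ours are standard in the theory of linear recurrences and linear systems; see \cite{LX26} for a related use of Krylov subspaces in the prediction of linear systems. No result of these papers is used in the proofs below.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:false} contains the triangular argument and Section~\ref{sec:cover} the volume bound. Theorems~\ref{thm:error} and~\ref{thm:as} are proved in Sections~\ref{sec:error} and~\ref{sec:as}, which are independent of each other.

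\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $B(u,\eps)$ for an open ball, $|E|$ for the diameter of a set and $\Leb$ for the outer Lebesgue measure. The spaces $C(X)$ and $\Lip(X)$ of continuous and Lipschitz functions carry their usual Banach norms. The inclusion $\Lip(X)\subset C(X)$ is continuous, so a Borel subset of $C(X)$ meets $\Lip(X)$ in a Borel set.

\subsection*{Prevalence}
A family $h_1,\ldots,h_m\colon X\to\R$ is \emph{$2k$-interpolating} if its linear combinations can take arbitrary values on any set of at most $2k$ points of $X$. The monomials of degree at most $2k-1$ form such a family. Indeed, for distinct points $p_1,\ldots,p_\ell$, the polynomial $\prod_{j\ne i}\langle x-p_j,p_i-p_j\rangle$ vanishes at each of them except $p_i$. Given a family $h_1,\ldots,h_m$ and an observable $h$, put
\[
h_\alpha=h+\sum_{j=1}^m\alpha_jh_j\quad\text{for }\alpha\in\R^m,\qquad Q=[0,1]^m.
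\]
A translation of $\alpha$ only changes $h$. Hence a property of $h_\alpha$ that holds for every $h$ and almost every $\alpha\in Q$ holds for almost every $\alpha\in\R^m$.

A subset of $\Lip(X)$ is \emph{prevalent} if it contains a Borel set $\mS$ for which there is a compactly supported Borel probability measure on $\Lip(X)$ giving full measure to every translate of $\mS$. In particular, a Borel set $\mS$ is prevalent if for some $h_1,\ldots,h_m\in\Lip(X)$ and every $h\in\Lip(X)$ we have $h_\alpha\in\mS$ for almost every $\alpha\in Q$. A countable intersection of prevalent sets is prevalent \cite{HSY92}. We may therefore fix $k$ from now on.

\subsection*{Dimensions and measures}
Let $N(\rho)$ be the least number of sets of diameter at most $\rho$ that cover $X$. Then $\uD$ and $\lD$ are the upper and lower limits of $\log N(\rho)/\log(1/\rho)$ as $\rho\to0$. We denote by $\mH^s$ the $s$-dimensional Hausdorff measure, and by $\dim_H\mu$ the infimum of the Hausdorff dimensions of Borel sets of full $\mu$-measure.

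Only in Section~\ref{sec:as} do we need the Lebesgue--Besicovitch differentiation theorem \cite[Section~1.7]{EG92}: if $\nu$ is a finite Borel measure on $\R^k$ and $S\colon\R^k\to\R^k$ is a bounded Borel map, then
\begin{equation}\label{eq:diff}
\lim_{\eps\to0}\frac1{\nu(B(u,\eps))}\int_{B(u,\eps)}\|S-S(u)\|^2\,d\nu=0\qquad\text{for $\nu$-almost every }u.
\end{equation}

\section{False pairs}\label{sec:false}

In this section no regularity of $T$ or of the observables is needed. For $z=(x,y)\in X\times X$ and $g\colon X\to\R$ let
\[
Tz=(Tx,Ty),\qquad \Delta_z(g)=\phi_g(x)-\phi_g(y)\in\R^k.
\]
Note that $\Delta_z$ is linear in $g$. Borrowing a word from \cite{KBA92}, we call $z$ a \emph{false pair} for $g$ if $\Delta_z(g)=0$ and $\Delta_{Tz}(g)\ne0$.

\begin{prop}\label{prop:key}
Let $h_1,\ldots,h_m$ be a $2k$-interpolating family. If $z$ is a false pair for some function $g\colon X\to\R$, then the vectors $\Delta_z(h_1),\ldots,\Delta_z(h_m)$ span $\R^k$.
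\end{prop}

\begin{proof}
Let $z=(x,y)$ and $a_i=g(T^ix)-g(T^iy)$. By assumption, $a_0=\cdots=a_{k-1}=0$ and $a_k\ne0$. Hence the vectors
\[
\begin{array}{lcl}
\Delta_z(g\circ T)&=&(0,\ldots,0,0,a_k),\\
\Delta_z(g\circ T^2)&=&(0,\ldots,0,a_k,a_{k+1}),\\
&\vdots&\\
\Delta_z(g\circ T^k)&=&(a_k,a_{k+1},\ldots,a_{2k-1})
\end{array}
\]
form a basis of $\R^k$. The map $\Delta_z$ involves only the values of a function at the points $T^ix,T^iy$ with $0\le i<k$. There are at most $2k$ such points, so on them each $g\circ T^j$ agrees with a linear combination of $h_1,\ldots,h_m$.
\end{proof}

\begin{rem}
Although we do not need it, the quantitative statement \cite[Proposition~3.1]{BGS24} follows as well. Suppose that the vectors $\Delta_z(h_j)$ do not span $\R^k$. Consider the graph on $X$ with edges $\{T^ix,T^iy\}$, $0\le i<k$, and let $f$ be the indicator function of the component of $T^kx$. Then $\Delta_z(f)=0$, so $f(T^ky)=f(T^kx)$ by Proposition~\ref{prop:key}. Thus a simple path joins $T^kx$ to $T^ky$, and $|a_k|\le|a_0|+\cdots+|a_{k-1}|$ for every $g$. This gives $\|\Delta_{Tz}(g)\|\le\sqrt{k+1}\,\|\Delta_z(g)\|$, where \cite{BGS24} has the constant $2k$.
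\end{rem}

\section{Covering bounds}\label{sec:cover}

For the rest of the paper $X,T,\mu$ are as in Theorem~\ref{thm:error}, $\beta\in(0,1]$, the functions $h,h_1,\ldots,h_m$ are $\beta$-H\"older on $X$, and the family $h_1,\ldots,h_m$ is $2k$-interpolating.

\begin{lem}\label{lem:volume}
Let $w\in X\times X$ be a false pair for some function. Then there are an open neighbourhood $U$ of $w$ in $X\times X$ and $C>0$ such that for every non-empty $E\subset U$ and every $\eps\ge|E|^\beta$,
\[
\Leb\big(\{\alpha\in Q:\|\Delta_z(h_\alpha)\|\le\eps\text{ for some }z\in E\}\big)\le C\eps^k.
\]
\end{lem}

\begin{proof}
Let $M_z$ be the matrix with columns $\Delta_z(h_1),\ldots,\Delta_z(h_k)$. By Proposition~\ref{prop:key}, we can number the functions $h_j$ so that $M_w$ is invertible. By continuity, $|\det M_z|\ge c>0$ for $z$ in a neighbourhood $U$ of $w$. The maps $z\mapsto\Delta_z(h_\alpha)$, $\alpha\in Q$, are $\beta$-H\"older with a common constant $L$.

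Fix one point $z\in E$. Every $\alpha$ in the set under consideration satisfies $\|\Delta_z(h_\alpha)\|\le(1+L)\eps$. For fixed $\alpha_{k+1},\ldots,\alpha_m$, the vector $\Delta_z(h_\alpha)$ is an affine function of $(\alpha_1,\ldots,\alpha_k)$ with linear part $M_z$. So the inequality holds on a set of $k$-dimensional measure at most $(2(1+L)\eps)^k/c$. Now integrate over $\alpha_{k+1},\ldots,\alpha_m\in[0,1]$.
\end{proof}

\begin{cor}\label{cor:null}
If $Z\subset X\times X$ and $\mH^{\beta k}(Z)=0$, then for almost every $\alpha\in Q$ the set $Z$ contains no false pair for $h_\alpha$.
\end{cor}

\begin{proof}
By the Lindel\"of property, countably many neighbourhoods from Lemma~\ref{lem:volume} cover all pairs that are false for some function. So we may assume that $Z$ lies in one of them. Cover $Z$ by sets $E_i\subset Z$ with $\sum_i|E_i|^{\beta k}$ arbitrarily small, and apply the lemma to each $E_i$ with $\eps=|E_i|^\beta$.
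\end{proof}

\section{Prediction error estimate -- proof of Theorem~\ref{thm:error}}\label{sec:error}

For $g\in C(X)$ and $\delta>0$, consider the distance from $\phi_g(x)$ to the nearest misleading measurement,
\[
r_{g,\delta}(x)=\min\big\{\|\phi_g(x)-\phi_g(y)\|:y\in X,\ \|\phi_g(Tx)-\phi_g(Ty)\|\ge\delta\big\},
\]
where $\min\emptyset=\infty$. It is non-decreasing in $\delta$. As $X$ is compact, $r_{g,\delta}(x)$ and $\inf_Xr_{g,\delta}$ are lower semicontinuous in $(x,g)$ and in $g$, respectively. Moreover,
\begin{equation}\label{eq:nofalse}
\text{if $g$ has no false pairs, then}\quad\inf_Xr_{g,\delta}>0,
\end{equation}
since $z\mapsto\|\Delta_z(g)\|$ is then positive and continuous on the compact set $\{z:\|\Delta_{Tz}(g)\|\ge\delta\}$.

The mean minimizes the mean square deviation. Hence $\sigma_{g,\eps}(\phi_g(x))^2$ is at most the average of $\|\phi_g(Ty)-\phi_g(Tx)\|^2$ over those $y$ with $\|\phi_g(y)-\phi_g(x)\|<\eps$. It follows that
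\begin{equation}\label{eq:sigma}
x\in P_g(\eps,\delta)\quad\Longrightarrow\quad r_{g,\delta}(x)<\eps.
\end{equation}
By \eqref{eq:sigma} and Markov's inequality, for all $\eps,s>0$,
\begin{equation}\label{eq:markov}
\mu(P_g(\eps,\delta))\le\eps^s\int r_{g,\delta}^{-s}\,d\mu,\qquad\text{and}\qquad P_g(\eps,\delta)=\emptyset\ \text{ if }\ \eps\le\inf_Xr_{g,\delta}.
\end{equation}
It therefore suffices to estimate $r_{g,\delta}$.

\begin{thm}[{\bf Prediction error estimate -- extended version}]\label{thm:error_ext}
For almost every $\alpha\in\R^m$, the observable $g=h_\alpha$ satisfies the following for every $\delta>0$.
\begin{enumerate}[$($i$)$]
\item If $0<s<k-\uD/\beta$, then $\int r_{g,\delta}^{-s}\,d\mu<\infty$. Consequently, $\mu(P_g(\eps,\delta))=O(\eps^s)$.
\item If $\mH^{\beta k}(X\times X)=0$, then $\inf_Xr_{g,\delta}>0$. Consequently, $P_g(\eps,\delta)=\emptyset$ for small $\eps$.
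\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:error}} assuming Theorem~{\rm\ref{thm:error_ext}}]
Take $\beta=1$ and the monomials of degree at most $2k-1$. The two conditions on $r_{g,\delta}$ need only be checked for rational $\delta$ and $s$, so by semicontinuity they define a Borel set of observables. By Theorem~\ref{thm:error_ext}, this set is prevalent.

Assertion~(i) follows with $s=k-\uD-\theta$, the case $s\le0$ being trivial. If $2\lD<k$, choose $d$ with $\lD<d<k/2$. For some arbitrarily small $\rho$, the set $X\times X$ is covered by $N(\rho)^2\le\rho^{-2d}$ sets of diameter at most $2\rho$. So $\mH^k(X\times X)=0$, and (ii) follows in this case. Finally, if $\phi_g$ is injective, then $g$ has no false pairs, and \eqref{eq:nofalse} and \eqref{eq:markov} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:error_ext}]
Assertion~(ii) is Corollary~\ref{cor:null} for $Z=X\times X$, combined with \eqref{eq:nofalse}.

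For (i), it is enough to treat one rational pair $\delta,s$ and $\alpha\in Q$. Choose $d>\uD$ so that $t=k-d/\beta>s$. The compact sets
\[
K_\eps=\{(z,\alpha)\in(X\times X)\times Q:\|\Delta_z(h_\alpha)\|\le\eps,\ \|\Delta_{Tz}(h_\alpha)\|\ge\delta\}
\]
decrease to $K_0$ as $\eps\to0$, and $z$ is a false pair for $h_\alpha$ whenever $(z,\alpha)\in K_0$. By compactness, there are finitely many neighbourhoods $U_1,\ldots,U_n$ from Lemma~\ref{lem:volume} such that $(U_1\cup\cdots\cup U_n)\times Q$ contains $K_0$, and hence contains $K_\eps$ for all small $\eps$.

Take such an $\eps>0$ and $x\in X$. Cover $X$ by $O(\eps^{-d/\beta})$ sets $E$ of diameter at most $\eps^{1/\beta}$. If $r_{h_\alpha,\delta}(x)\le\eps$, then $\|\Delta_z(h_\alpha)\|\le\eps$ for some $z$ in one of the sets $U_i\cap(\{x\}\times E)$. Applying Lemma~\ref{lem:volume} to each of them, we get
\[
\Leb\big(\{\alpha\in Q:r_{h_\alpha,\delta}(x)\le\eps\}\big)\le C\eps^{-d/\beta}\eps^k=C\eps^t,
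\]
with $C$ independent of $x$ and $\eps$. After increasing $C$, this holds for all $\eps>0$. Since $r^{-s}=s\int_r^\infty\eps^{-s-1}\,d\eps$ and $0<s<t$, Fubini's theorem gives
\[
\int_Q\int_Xr_{h_\alpha,\delta}(x)^{-s}\,d\mu(x)\,d\alpha\le s\int_0^\infty\min\{1,C\eps^t\}\,\eps^{-s-1}\,d\eps<\infty.
\]
Thus the inner integral is finite for almost every $\alpha$. The consequences stated in (i) and (ii) follow from \eqref{eq:markov}.
\end{proof}

\section{Almost sure predictability -- proof of Theorem~\ref{thm:as}}\label{sec:as}

If $k>\dim_H\mu$, then some Borel set of full $\mu$-measure is $\mH^k$-null. So Theorem~\ref{thm:as} follows from the next result, applied with $\beta=1$ and the same monomials as before.

\begin{thm}[{\bf General SSOY predictability conjecture -- extended version}]
Suppose that $\mH^{\beta k}(Y)=0$ for a Borel set $Y\subset X$ of full $\mu$-measure. Then there is a Borel set $\mS\subset C(X)$, independent of $h$ and consisting of almost surely $k$-predictable observables, such that $h_\alpha\in\mS$ for almost every $\alpha\in\R^m$.
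\end{thm}

\begin{proof}
By the regularity of $\mu$, we may assume that $Y$ is an increasing union of compact sets $Y_n$. For $g\in C(X)$ let
\[
W_g=\{x\in X:(x,y)\text{ is a false pair for $g$ for some }y\in Y\},\qquad\mS=\{g:\mu(W_g)=0\}.
\]
For each $n$, the pairs $(x,g)$ such that $\Delta_{(x,y)}(g)=0$ and $\|\Delta_{(Tx,Ty)}(g)\|\ge1/n$ for some $y\in Y_n$ form a closed set. Hence $\{(x,g):x\in W_g\}$ is Borel, and so is $\mS$. For each $x$, Corollary~\ref{cor:null} with $Z=\{x\}\times Y$ shows that $x\notin W_{h_\alpha}$ for almost every $\alpha$. By Fubini's theorem, $h_\alpha\in\mS$ for almost every $\alpha$.

Now let $g\in\mS$ and $\nu=(\phi_g)_*\mu$. Choose a $\sigma$-compact set $Y'\subset Y\setminus W_g$ of full $\mu$-measure. No two points of $Y'$ form a false pair, so the formula
\[
S(\phi_g(x))=\phi_g(Tx),\qquad x\in Y',
\]
defines a bounded map on $\phi_g(Y')$, a $\sigma$-compact set of full $\nu$-measure. This map is Borel, because for closed $F$ the set $S^{-1}(F)=\phi_g(Y'\cap(\phi_g\circ T)^{-1}(F))$ is $\sigma$-compact. Extend $S$ by zero to $\R^k$. Since the mean minimizes the mean square deviation, for $u$ in the support of $\nu$ we have
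\[
\sigma_{g,\eps}(u)^2\le\frac1{\nu(B(u,\eps))}\int_{B(u,\eps)}\|S-S(u)\|^2\,d\nu.
\]
By \eqref{eq:diff}, the right-hand side tends to zero for $\nu$-almost every $u$.
\end{proof}

\end{document}
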